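# Excited TBA Equations: Exact Classification for the Massive Tricritical Ising Model and Its Failure for Higher Minimal Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the double row transfer matrices of the $A_4$ lattice model in Regime III with $(r,1)$ boundary conditions, $r=1,2,3$. The excited thermodynamic Bethe ansatz (TBA) equations of this model rest on a pattern of eigenvalue zeros that was observed numerically. We prove this pattern for every width and every nome, including the critical point. The eigenvalues are in bijection with the quantum numbers of the $(\boldsymbol m,\boldsymbol n)$ system and satisfy exact finite-size TBA equations. It follows that the excited TBA equations of the massive tricritical Ising model have a solution for every excitation and every $mR>0$, with the predicted UV and IR limits. We also show that the classification is special to $A_4$. For every $L\ge5$, the corresponding equations of the $A_L$ model have no solution for infinitely many two-kink states.

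## 1 Introduction

The TBA [1,2] expresses the ground state energy of an integrable field theory through nonlinear integral equations. Excited states obey similar equations, with source terms produced by zeros of the $Y$-functions [3,4]. The functional equations do not say where these zeros lie, and zeros can enter the analyticity strips as parameters vary [3,5]. A set of excited TBA equations is therefore only as reliable as the pattern of zeros assumed in deriving it.

The lattice offers a way to find this pattern. For the $A_L$ models of Andrews, Baxter and Forrester [6], Klümper and Pearce [7] obtained conformal data from functional equations, and Behrend, Pearce and O'Brien [8] extended these equations to fixed boundaries. O'Brien, Pearce and Warnaar [9] classified the eigenvalues of the critical $A_4$ model by $(\boldsymbol m,\boldsymbol n)$ systems. Building on the scaling limit of [10], Pearce, Chim and Ahn [11] then proposed TBA equations for all excitations of $\mathcal M(4,5)$ perturbed by $\varphi_{1,3}$ in the sectors $(r,1)$. Massless and boundary flows followed [12,13], and Feverati, Pearce and Witte [14] extended the classification to the vacuum sector of all critical $A_L$ models.

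In these works the pattern of zeros is read off from small transfer matrices and assumed to persist. On the rigorous side, Hilfiker and Runkel [15] proved existence and uniqueness for ground state equations and left the excited states open.

In this paper we decide whether the assumed pattern is correct. For $A_4$ it is correct at all sizes and temperatures (Theorem 1), and the equations of [11] are always solvable (Theorem 2). For $L\ge5$ it is not (Theorem 3). The main new ingredient is an inequality, governed by the $A_2$ Cartan matrix, which prevents zeros from crossing the edges of the strips.

Section 2 defines the model and states the classification. Section 3 proves it together with the finite-size TBA equations. Section 4 treats the scaling limit, and Section 5 the higher minimal models. We close with a discussion of what remains open.

## 2 Lattice Approach

### 2.1 $A_4$ lattice model and double row transfer matrices

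Let $\lambda=\pi/5$ and $\vartheta(u)=\vartheta_1(u,p)$, with nome $p=e^{-\pi\varepsilon}\in[0,1)$. The heights take the values $1,\dots,4$ and differ by one on adjacent sites. The face weights are

$$
W\!\left(\begin{smallmatrix}a\pm1&a\\a&a\mp1\end{smallmatrix}\Big|u\right)=\frac{\vartheta(\lambda-u)}{\vartheta(\lambda)},\qquad
W\!\left(\begin{smallmatrix}a&a\pm1\\a\pm1&a\end{smallmatrix}\Big|u\right)=\frac{\vartheta(a\lambda\pm u)}{\vartheta(a\lambda)},
$$

$$
W\!\left(\begin{smallmatrix}a&a\pm1\\a\mp1&a\end{smallmatrix}\Big|u\right)=\frac{\sqrt{\vartheta((a-1)\lambda)\vartheta((a+1)\lambda)}}{\vartheta(a\lambda)}\,\frac{\vartheta(u)}{\vartheta(\lambda)} .
$$

The double row transfer matrix $\mathbf D(u)$ has $M=N+\nu\ge2$ columns, with $\nu\in\{0,1\}$. Column $j$ has spectral parameters $u+\zeta_j$ in the lower row and $\lambda-u+\zeta_j$ in the upper row. We take $\zeta_j=0$ for $N$ columns and, if $\nu=1$, $\zeta_1=\pi/2$ for the leftmost column.

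The right boundary height is $1$. The left one is $1$ or $4$ according as $M$ is even or odd. At these heights the boundary weights are scalars, which we drop. The dimension of $\mathbf D$ is the Fibonacci number $F_{M-1}$.

A column adjacent to such a boundary is equivalent to an $r$-type boundary weight with a parameter $\xi_L$ [13]. The three sectors of [11] are realized as follows.

| $\nu$ | $N$ | sector |
|---|---|---|
| 0 | even | $(1,1)$ |
| 0 | odd | $(3,1)$ at width $N-1$, with $\xi_L=\lambda$ |
| 1 | odd | $(2,1)$ with $\xi_L=3\lambda/2$ |

These values of $\xi_L$ lie in the ranges given in [13] for these sectors. We also allow $\nu=1$ with $N$ even. In Section 3.3 only, we add arbitrary imaginary parts to the $\zeta_j$.

### 2.2 Functional equation

Put

$$
\mathbf t(u)=\kappa\,\frac{\vartheta(2u-\lambda)^2}{\vartheta(2u-3\lambda)\vartheta(2u+\lambda)}\prod_{j=1}^M f(u+\zeta_j)f(u-\zeta_j)\;\mathbf D(u),\qquad
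f(u)=\frac{\vartheta(\lambda)\vartheta(u+2\lambda)}{\vartheta(u+\lambda)\vartheta(u+3\lambda)} .
$$

We use the following results of [8], in the normalization of [11]. The matrices $\mathbf D(u)$ commute and are entire in $u$. For a suitable real constant $\kappa\neq0$,

$$
\mathbf t(u)\mathbf t(u+\lambda)=\mathbf I+\mathbf t(u+3\lambda),\qquad
\mathbf t(u)=\mathbf t(\lambda-u)=\mathbf t(u+\pi)=\mathbf t(u+i\pi\varepsilon). \tag{2.1}
$$

These results are written there for $\zeta_j=0$. Their proof applies the Yang–Baxter, inversion and fusion relations one column at a time, and these relations allow a common shift of the faces in a column. So the $\zeta_j$ only turn powers of $f$ into the product above.

Transposition sends $\zeta_j\to-\zeta_j$. Hence $\mathbf D(u)$ is Hermitian for real $u$ in all our cases.

Let $p>0$ and $\Omega=5\pi\varepsilon/2$, so that $e^{-\Omega}=p^{5/2}$. For an eigenvalue $t(u)$ define

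$$
y_1(\theta)=t\big(\tfrac\lambda2+\tfrac i5(\Omega-\theta)\big),\qquad
y_2(\theta)=t\big(3\lambda+\tfrac i5(\Omega-\theta)\big).
$$

These functions are even, $2\Omega$-periodic, real on the real axis, and holomorphic in the closed strip $\Sigma=\{|\mathrm{Im}\,\theta|\le\pi/2\}$. In Sections 2–4, $a\in\{1,2\}$ and $b=3-a$. Equation (2.1) becomes

$$
y_a(\theta+\tfrac{i\pi}2)\,y_a(\theta-\tfrac{i\pi}2)=1+y_b(\theta). \tag{2.2}
$$

For real $\theta$ the left side is $|y_a(\theta+i\pi/2)|^2$. By the maximum principle, $\mu=\max_{a,\Sigma}|y_a|$ satisfies $\mu^2\le1+\mu$. Thus

$$
|y_a|\le\phi=\tfrac{1+\sqrt5}2\quad\text{in }\Sigma. \tag{2.3}
$$

Set $N_1=\nu$ and $N_2=N$. The scalar factor in $\mathbf t$ gives $y_a$ a double zero at each point of $\Omega\mathbb Z$, and a further zero of order $2N_a$ at each odd multiple of $\Omega$. We call these zeros *frozen*. Imaginary parts of the $\zeta_j$ move the further zeros along the real axis. The zeros of the eigenvalue $D(u)$ itself are *free*.

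The product $y_a(\theta)y_a(\theta-i\pi)$ consists of two values of $D$ and a scalar. For $-\pi/2<\mathrm{Im}\,\theta\le\pi/2$ this scalar is holomorphic, with simple zeros on $\Omega\mathbb Z$. So (2.2) gives:

**(F)** In this region, $1+y_b(\theta-i\pi/2)$ vanishes at every free zero of $y_a$ to at least the same order. On $\Omega\mathbb Z$ it vanishes to at least one order more. In particular $y_b(n\Omega\pm i\pi/2)=-1$.

### 2.3 Classification: $(\boldsymbol m,\boldsymbol n)$ systems and quantum numbers

Call an eigenvalue *regular* if all its free zeros in $\Sigma$ are real, simple and outside $\Omega\mathbb Z$. These zeros are the 1-strings. Those of $y_a$ in $(0,\Omega)$ are denoted $\beta^{(a)}_1<\dots<\beta^{(a)}_{m_a}$.

For a regular eigenvalue define the continuous phase $Z_a$ by

$$
y_a(\theta+\tfrac{i\pi}2)=-\sqrt{1+y_b(\theta)}\;e^{-iZ_a(\theta)},\qquad Z_a(0)=0 .
$$

The argument principle gives $Z_a(\Omega)=\pi(m_a+N_a+2)$. By (F), $m_a\equiv N_a\pmod 2$, and there are integers $J^{(a)}_j$ with

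$$
Z_b(\beta^{(a)}_j)=2\pi J^{(a)}_j. \tag{2.4}
$$

We call these integers the *label* of the eigenvalue. A label is *admissible* if

$$
m_a\equiv N_a \pmod 2,\qquad 1\le J^{(a)}_1<\dots<J^{(a)}_{m_a}\le\tfrac12(m_b+N_b). \tag{2.5}
$$

Let $n_a$ be the number of unused integers in this range. Then $m_a+n_a=\frac12(m_b+N_b)$, which is the $(\boldsymbol m,\boldsymbol n)$ system. The quantum numbers of [9,11] are $I^{(a)}_{m_a+1-j}=J^{(a)}_j-j$.

> **Theorem 1.** For every width and every $0\le p<1$, each eigenvalue of $\mathbf D(u)$ is regular. Thus its zeros in $0\le\mathrm{Re}\,u\le\lambda$ and $5\lambda/2\le\mathrm{Re}\,u\le7\lambda/2$ are simple and lie exactly on the lines $\mathrm{Re}\,u=\lambda/2$ and $\mathrm{Re}\,u=3\lambda$. Each admissible label belongs to exactly one eigenvalue, counted with multiplicity, and no other label occurs. The TBA equations (3.1)–(3.3) hold exactly.

At $p=0$ the phases and equations are understood in the limit $\Omega\to\infty$ at fixed $\Omega-\theta$.

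We record the number of admissible labels. Put $k=(m_1+\nu)/2$ and sum $x^N\binom{m_1+n_1}{m_1}\binom{k}{m_2}$ over $n_1$ and $m_2$, using $N=2m_1+2n_1-m_2$. The generating function is

$$
\sum_{k\ge\nu}\frac{x^{4k-2\nu}(1+1/x)^k}{(1-x^2)^{2k-\nu+1}}
=\begin{cases}(1-x)/(1-x-x^2),&\nu=0,\\ x/(1-x-x^2),&\nu=1.\end{cases} \tag{2.6}
$$

So there are $F_{M-1}=\dim\mathbf D$ admissible labels.

## 3 TBA Equations in Regime III

### 3.1 Finite-size equations

Write $\Lambda_a=\log(1+y_a)$ and

$$
K(\theta)=\frac1{2\pi\cosh\theta},\qquad H\Lambda(\theta)=\frac1{2\pi}\,\mathrm{PV}\!\!\int\frac{\Lambda(\theta')\,d\theta'}{\sinh(\theta-\theta')} .
$$

For a regular eigenvalue, let $P_a$ be the multiset of all positive zeros of $y_a$, including frozen zeros and periodic images. Define

$$
B_a(\theta)=e^{-\ell_a\cosh\theta}\,\tanh^2\frac\theta2\,\prod_{z\in P_a}\frac{\cosh z-\cosh\theta}{\cosh z+\cosh\theta}. \tag{3.1}
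$$

On the lattice $\ell_1=\ell_2=0$. The same formulas describe the *continuum equations* if we take $\ell_1=0$, $\ell_2=2mR$ and $P_a=\{\beta^{(a)}_1,\dots,\beta^{(a)}_{m_a}\}$.

The ratio $y_a/B_a$ has no zeros in $\Sigma$, and $|B_a|=1$ on the boundary. By (2.2), $\log|y_a/B_a|$ is the bounded harmonic function with boundary values $\Lambda_b/2$. The Poisson formula gives

$$
y_a=B_a\exp(K*\Lambda_b), \tag{3.2}
$$

where the sign is fixed by $y_a(i\pi/2)=-1$. On the upper boundary, $K*\Lambda$ takes the value $\Lambda/2-iH\Lambda$. Hence (2.4) reads

$$
\ell_b\sinh\beta+2\arctan\sinh\beta+\sum_{z\in P_b}2\arctan\frac{\sinh\beta}{\cosh z}+H\Lambda_a(\beta)=2\pi J^{(a)}_j,\qquad \beta=\beta^{(a)}_j. \tag{3.3}
$$

With $e^{-\epsilon_a}=(-1)^{m_a}y_a$, the continuum equations (3.2) are the TBA equations of [11] in all three sectors. Equations (3.3) are the auxiliary conditions $y_b(\beta\pm i\pi/2)=-1$, with the branches of the logarithms made explicit.

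### 3.2 A positivity estimate

By (2.2), $y_b$ has a zero on the boundary of $\Sigma$ exactly when $y_a=-1$ at a real point. The following lemma rules this out.

> **Lemma 1.** Consider a solution of (3.1)–(3.3), on the lattice or in the continuum, with $J^{(a)}_j\ge j$. Suppose that on the real axis
> $$-|B_a|^{1/2}\le y_a\le\phi,\qquad a=1,2. \tag{3.4}$$
> Then $y_a\ge-|B_a|^{2/3}$.

*Proof.* Since $\int K=\frac12$ and $1+\phi=\phi^2$, equation (3.2) gives $|y_a|\le\phi|B_a|$.

*Step 1: the integral term.* Let $\beta$ be a zero of $y_a$ and put $v=|\tanh\frac12(\theta-\beta)|$. Then $|B_a|\le v$, so $\log(1-\sqrt v)\le\Lambda_a\le\log(1+\phi v)$. On either side of $\beta$ we have $|d\theta/\sinh(\theta-\beta)|=|dv|/v$. Using $-\mathrm{Li}_2(-\phi)=\pi^2/10+\log^2\phi<1.219$,

$$
|H\Lambda_a(\beta)|\le\frac1{2\pi}\int_0^1\log\frac{1+\phi v}{1-\sqrt v}\,\frac{dv}v
=\frac{-\mathrm{Li}_2(-\phi)+\pi^2/3}{2\pi}<\eta:=0.72 . \tag{3.5}
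$$

*Step 2: a Cartan inequality.* For $0\le k\le m_a$ put

$$
\sigma_a(k)=\sum_{j\le k}e^{\beta^{(a)}_j},\qquad \alpha_a(k)=\frac{\ell_a}2+2{\sum_z}'e^{-z},
$$

where the primed sum runs over $P_a$ with its $k$ smallest members omitted. In (3.3) use

$$
\sinh\beta/\cosh z\le e^{\beta-z},\qquad 2\arctan\sinh\beta\le\pi,\qquad \arctan x\le x .
$$

For any $0\le l\le m_b$ this gives

$$
(2j-1)\pi-\eta\le\sum_{i\le l}2\arctan e^{\beta^{(a)}_j-\beta^{(b)}_i}+\alpha_b(l)\,e^{\beta^{(a)}_j}.
$$

Sum over $j\le k$, and add the corresponding sum with $(a,k)$ and $(b,l)$ interchanged. Each pair $(i,j)$ contributes $2\arctan x+2\arctan(1/x)=\pi$. Therefore

$$
\pi(k^2+l^2-kl)-\eta(k+l)\le\alpha_b(l)\,\sigma_a(k)+\alpha_a(k)\,\sigma_b(l). \tag{3.6}
$$

Since $k^2+l^2-kl\ge(k+l)^2/4$, the left side is at least $\pi-2\eta$ when $k+l\ge2$. It equals $\pi-\eta$ when $k+l=1$.

*Step 3: $y_b$ is small where it matters.* Suppose $y_a(\theta)<0$. By symmetry we may take $\theta>0$, and $\theta<\Omega$ on the lattice. Let $k$ be the number of zeros of $y_a$ in $(0,\theta)$. Then $k\ge1$ by (3.1). Put $\sigma=\sigma_a(k)$ and $\alpha=\alpha_a(k)$. From $-\log\tanh(x/2)\ge2e^{-x}$ we obtain

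$$
-\log|B_a(\theta)|\ge2\sigma e^{-\theta}+\alpha e^{\theta}. \tag{3.7}
$$

Take any real $\theta'$ with $\alpha e^{\theta'}\le1$, and let $l$ be the number of members of $P_b$ not exceeding $\theta'$. On the lattice the double zero at $\Omega$ gives $\alpha\ge4e^{-\Omega}$, so $\theta'<\Omega$. Thus $l\le m_b$ in both settings. Moreover $\alpha\,\sigma_b(l)\le l$, so (3.6) gives

$$
\alpha_b(l)\,\sigma\ge\pi(k^2+l^2-kl)-\eta(k+l)-l\ge\pi-2\eta-1>0.7 .
$$

The second inequality is immediate for $k+l=1$. For $n=k+l\ge2$, the middle expression is at least $\pi n^2/4-\eta n-(n-1)$, which increases with $n$.

Keeping in $B_b(\theta')$ only the exponential and the zeros beyond $\theta'$, we conclude that

$$
|y_b(\theta')|\le\phi\exp\big(-\alpha_b(l)e^{\theta'}\big)\le\phi\exp(-0.7\,e^{\theta'}/\sigma)\qquad\text{whenever }\alpha e^{\theta'}\le1. \tag{3.8}
$$

*Step 4: conclusion.* Use $K(x)\le e^{-|x|}/\pi$ and put $\tau=e^{\theta'}$. Apply (3.8) for $\tau\le1/\alpha$, and $\Lambda_b\le2\log\phi$ for $\tau>1/\alpha$. Then

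$$
K*\Lambda_b(\theta)\le\frac{e^{-\theta}}\pi\int_0^\infty\log(1+\phi e^{-0.7\tau/\sigma})\,d\tau+\frac{2\log\phi}\pi\,\alpha e^\theta
\le0.56\,\sigma e^{-\theta}+0.31\,\alpha e^\theta .
$$

By (3.7) this is at most $-\frac13\log|B_a(\theta)|$. So (3.2) gives $|y_a(\theta)|\le|B_a(\theta)|^{2/3}$. ∎

### 3.3 Low temperatures

> **Lemma 2.** For fixed $N$ and $p$ sufficiently close to $1$, all eigenvalues are regular and satisfy (3.4). Each admissible label occurs exactly once, and no other label occurs.

*Proof.* We allow arbitrary $\mathrm{Im}\,\zeta_j$. All constants depend only on $N$.

*Regularity.* Put $\omega=\pi\theta/\Omega$, $h=\pi^2/2\Omega$ and $\delta=e^{-h}$, so that $\delta\to0$ as $p\to1$. The function

$$
w=\frac{\vartheta_2(\omega,\delta^4)}{\vartheta_3(\omega,\delta^4)}=2\delta\cos\omega\,\big(1+O(\delta^2)\big),\qquad|\mathrm{Im}\,\omega|\le h+1,
$$

maps $\Sigma$ onto the closed unit disc and identifies exactly the points $\pm\theta+2n\Omega$. So $y_a$ is a holomorphic function of $w$. The number $d_a$ of its zeros in the disc is bounded, because $t(u)$ is elliptic of bounded order.

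The real $\theta$ axis becomes a segment $[-w_0,w_0]$ with $w_0=O(\delta)$, and $y_a$ vanishes at both ends. By (2.3) and the Schwarz lemma,

$$
|y_a|\le\phi\left|\frac{w^2-w_0^2}{1-w_0^2w^2}\right| .
$$

Thus $y_a=O(\delta^2)$ for $|\mathrm{Im}\,\omega|\le2$. By (2.2), $|y_a|=1+O(\delta^2)$ on the unit circle, so $\phi$ may be replaced by $1+O(\delta^2)$ in the last bound. It follows that $y_b=-1$ is possible only where $|w|=1-O(\delta^2)$. By (F) and complex conjugation, all free zeros have $\mathrm{Im}\,\omega=o(1)$. Hence all zeros have $w=O(\delta)$.

Now $y_a$ is a Blaschke product of degree $d_a$ in $w$ times $e^{G_a}$. In terms of the Fourier coefficients of $\Lambda_b$,

$$
G_a=\sum_n\frac{\hat\Lambda_{b,n}e^{in\omega}}{2\cosh nh},\qquad
\sup_{|\mathrm{Im}\,\omega|\le h+1}|G_a|\le C\sup_{|\mathrm{Im}\,\omega|\le2}|\Lambda_b|=O(\delta^2). \tag{3.9}
$$

Therefore $y_b(\theta\pm i\pi/2)=-e^{\mp id_b\omega}(1+O(\delta))$ for $|\mathrm{Im}\,\omega|\le1$. In this region $1+y_b(\theta-i\pi/2)$ has exactly one simple zero near each point $\omega=2\pi J/d_b$, and no others.

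By (F), at most one free zero of $y_a$ lies near each such point, counting multiplicity, and none lies near $\omega=0$ or $\pi$. The free zeros are invariant under conjugation, so they are real and simple. Since $Z_b=d_b\omega+O(\delta)$ and $d_b=m_b+N_b+2$, the label is admissible. Condition (3.4) holds because $B_a$ and $G_a$ are small on the real axis.

*The label determines the function $t(u)$.* Take two eigenvalues with the same label. Let $\Delta$ be the largest difference between the $\omega$-coordinates of corresponding free zeros. Let $\Delta'$ be the largest difference between their $\Lambda_a$ on $|\mathrm{Im}\,\omega|\le2$.

In that region the Blaschke products, and their derivatives with respect to the $\omega$-coordinates of the zeros, are $O(\delta^2)$. With (3.9) this gives $\Delta'\le C\delta^2(\Delta+\Delta')$.

On the boundary, the phase of the Blaschke product is $d_b\omega$ plus a term whose derivatives, in $\omega$ and in the zeros, are $O(\delta)$. So (2.4) and (3.9) give $\Delta\le C(\delta\Delta+\Delta')$. For small $\delta$ these two inequalities force $\Delta=\Delta'=0$.

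*The joint spectrum is generically simple.* We use the standard device of widely separated inhomogeneities. At $p=0$ the faces are Temperley–Lieb operators, and the two rows form a closed loop crossing $M$ strands. Take

$$
\mathrm{Im}\,\zeta_j=(M+1-j)T,\qquad u_k=i(M-k+\tfrac12)T,\qquad T\to\infty .
$$

After normalization every face of $\mathbf D(u_k)$ tends to a braid crossing. For $j\le k$ the loop passes strand $j$ on the same side in both rows, so it can be pulled off these strands. It encircles the remaining $M-k$ strands.

This encircling loop is central in the Temperley–Lieb algebra and equals $\pm2\cos((d+1)\lambda)$ on the standard module with $d$ defects [16]. It therefore acts on a path as $2\cos(a_k\lambda)$, up to a factor independent of the path, where $a_k$ is the height after $k$ steps. These numbers determine the path.

So some combination $\sum_kc_k\mathbf D(u_k)$ has simple spectrum for large $T$. Its discriminant is real analytic in $p$ and the $\mathrm{Im}\,\zeta_j$, and is thus nonzero on a dense set of these parameters.

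*Counting.* Choose such parameters with $p$ close to $1$. The $F_{M-1}$ eigenvalue functions are distinct, so their labels are distinct. By (2.6), all admissible labels occur. Now move $p$ within the low temperature range and send $\mathrm{Im}\,\zeta_j$ to zero. The eigenvalues vary continuously and remain regular, so their integer labels do not change. ∎

### 3.4 Continuation to the critical point

We now prove Theorem 1. Consider the set of $p\in(0,1)$ for which all eigenvalues are regular, satisfy (3.4), and carry each admissible label once. It is nonempty by Lemma 2. The eigenvalues of a commuting Hermitian family vary continuously, and the $y_a$ do so uniformly on $\Sigma$.

*The set is open.* Under a small change of $p$ no zero reaches the boundary of $\Sigma$. Simple real zeros stay simple and real, and the integers (2.4) are unchanged. Where $y_a<0$, condition (3.4) says that $K*\Lambda_b\le-\frac12\log|B_a|$. Lemma 1 gives this with $\frac13$ in place of $\frac12$. Since $-\log|B_a|$ is bounded below by a positive constant and diverges at the zeros, (3.4) persists.

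*The set is closed.* At a limit point, the zeros in the interior of $\Sigma$ are real by Hurwitz's theorem. The bound $y_a\ge-|B_a|^{2/3}>-1$ passes to the limit, so there are no zeros on the boundary. The phases $Z_b$ therefore converge uniformly. The values $2\pi J^{(a)}_j$ are distinct and lie strictly between $Z_b(0)$ and $Z_b(\Omega)$. Hence the 1-strings can neither collide nor reach $0$ or $\Omega$.

This proves the theorem for $0<p<1$.

Finally let $p\to0$. Suppose that along a subsequence exactly $k$ free zeros of $y_1$ and $l$ of $y_2$ have $\Omega-\beta\to\infty$, while $\Omega-\beta$ stays bounded for the others. In (3.6) the $\sigma$'s are then $o(e^\Omega)$ and the $\alpha$'s are $O(e^{-\Omega})$. This forces $k=l=0$.

So all 1-strings remain in a bounded part of the $u$-plane. The closedness argument then applies on compact sets, with phases measured from the real $u$ axis. It gives regularity and the same labels at $p=0$. The integrals converge by dominated convergence, using Lemma 1. ∎

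## 4 Continuum Scaling Limit

Following [10,11], let $N\to\infty$ and $p\to0$ with $4Ne^{-\Omega}\to mR$. The scaling energy of a solution of the continuum equations is

$$
RE(R)=2mR\sum_{j=1}^{m_1}\cosh\beta^{(1)}_j-\frac{mR}{2\pi}\int_{-\infty}^\infty\cosh\theta\,\Lambda_2(\theta)\,d\theta .
$$

> **Theorem 2.** Let $J^{(1)}$ be any set of $m_1$ positive integers, and $J^{(2)}$ any subset of $\{1,\dots,\lfloor m_1/2\rfloor\}$ with $m_2$ elements. For every $mR>0$ the continuum equations (3.1)–(3.3) have a solution satisfying (3.4).
>
> More precisely, take $\nu\equiv m_1$ and $N\equiv m_2\pmod 2$. Every sequence of lattice eigenvalues with this label has, in the scaling limit, a subsequence converging to such a solution. For any family of solutions satisfying (3.4),
> $$\lim_{R\to0}\frac{RE(R)}{2\pi}=-\frac7{240}-\frac\nu{16}+\frac{m_1^2+m_2^2-m_1m_2}2+\sum_{a,j}I^{(a)}_j,\qquad \lim_{R\to\infty}\frac{E(R)}{2m}=m_1. \tag{4.1}$$

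The limits (4.1) are those predicted in [9,11].

### 4.1 Existence of solutions

All terms in (3.3) other than $H\Lambda_a$ are nonnegative. By (3.5),

$$
4N\arctan\frac{\sinh\beta^{(1)}_j}{\cosh\Omega}\le2\pi J^{(1)}_j+\eta ,
$$

so the $\beta^{(1)}_j$ are bounded. If some $\beta^{(2)}_j$ tended to infinity, (3.3) would give $2\pi J^{(2)}_j\ge\pi(m_1+1)-\eta$. This contradicts $J^{(2)}_j\le m_1/2$.

By (2.3) we can therefore choose a subsequence on which the zeros converge and the $y_a$ converge locally uniformly. The frozen zeros at $\pm\Omega$ produce the factor $e^{-2mR\cosh\theta}$ in $B_2$.

Lemma 1 and $|B_a|\le\tanh^2(\theta/2)$ give $|\Lambda_a|\le C(1+|\theta|)$. Together with the bounds in Step 1, this justifies passing to the limit in (3.2) and (3.3). The limiting zeros are positive and distinct, because their integers are.

To recover the energy, let $B_1^0$ be the part of $B_1$ due to frozen zeros. Expand (3.2) at $\theta=\Omega-x$, keeping the two adjacent periods. Along the subsequence,

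$$
-N\log\big|y_1(\Omega-x)/B^0_1(\Omega-x)\big|\longrightarrow RE(R)\cosh x .
$$

The integral is dominated by means of Lemma 1 and the bound $|B_2(\theta)|\le\exp(-4Ne^{|\theta|-\Omega})$ for $|\theta|\le\Omega$.

### 4.2 Sector $(r,s)=(2,1)$

For odd $m_1$, (2.5) allows one integer not covered by Theorem 2, namely $J^{(2)}_{m_2}=(m_1+1)/2$. We show that the corresponding zero $\gamma$ always escapes to infinity. Its factor in $B_2$ then tends to $1$, and the limit solves the equations with that zero omitted. In particular, the lowest state of this sector has no finite zero in strip 2.

Suppose instead that $\gamma$ has a finite limit point. Put $\rho=\sigma_1(m_1)e^{-\gamma}$. Equation (3.3) gives

$$
H\Lambda_2(\gamma)\ge\sum_j2\arctan e^{\beta^{(1)}_j-\gamma}.
$$

By (3.5), each exponential is at most $\tan0.36$. Hence $H\Lambda_2(\gamma)\ge1.9\rho$ and $\rho<0.38$.

In the continuum $\alpha_1(m_1)=0$, so (3.6) gives $|y_2|\le\phi e^{-1.7\tau/\rho}$, where $\tau=e^{\theta-\gamma}$. Also $|y_2|\le\phi v$ with $v=|1-\tau|/(1+\tau)$. We have $\Lambda_2\le|y_2|$ for $\tau<1$ and $-\Lambda_2\le1.02|y_2|$ for $\tau>1$. The geometric mean of the two bounds on $|y_2|$ yields

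$$
H\Lambda_2(\gamma)\le\frac{1.02\,\phi}\pi\int_0^\infty\frac{\sqrt v\;e^{-0.85\tau/\rho}}{|1-\tau^2|}\,d\tau
\le\frac{1.02\,\phi}\pi\Big(\frac\rho{0.85}+2e^{-0.425/\rho}\Big)<1.6\rho .
$$

Here $\sqrt v/|1-\tau^2|$ is at most $1$ for $\tau\le\frac12$ and has total integral $2$, and we used $e^{-x}\le1/(ex)$. This contradicts the lower bound.

### 4.3 Analysis of UV and IR limits

As $R\to\infty$, (3.3) and (3.5) force $\beta^{(1)}_j\to0$. Since $|y_2|\le\phi e^{-2mR\cosh\theta}$, the IR limit in (4.1) follows.

As $R\to0$, shift $\theta$ and the zeros by $\log(1/mR)$. The shifted zeros are bounded above as in Section 4.1, and bounded below by (3.6) as in Section 3.4. Along a subsequence we obtain

$$
y_a=e^{-\delta_{a2}e^\theta}\prod_j\tanh\tfrac12(\beta^{(a)}_j-\theta)\,e^{K*\Lambda_b},\qquad
RE\to\sum_je^{\beta^{(1)}_j}-\frac1{2\pi}\int e^\theta\Lambda_2\,d\theta .
$$

Clearly $y_2(\infty)=0$ and $y_1(\infty)=(-1)^\nu$. To the left of all zeros both functions are positive. Their smallest lower limit $y$ at $-\infty$ therefore satisfies $y\ge0$ and $y^2\ge1+y$. With (3.4) this gives $y_a(-\infty)=\phi$.

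The remaining computation is the dilogarithm method of [7,9]. Summing the limits of (3.3) gives

$$
\sum_je^{\beta^{(1)}_j}+\pi m_1m_2+X=\pi\sum_{a,j}(2J^{(a)}_j-1),\qquad X=\sum_{a,j}H\Lambda_a(\beta^{(a)}_j).
$$

Next evaluate $\sum_a\int\Lambda_a\,d\log|y_a|$, first directly and then from the integral equation:

$$
2\,\mathrm{Li}_2(-\phi)-\mathrm{Li}_2\big(-(-1)^\nu\big)=-\int e^\theta\Lambda_2\,d\theta-2\pi X-2\log^2\phi .
$$

The last term comes from the double integrals with kernel $K'$. They cancel by antisymmetry, apart from the boundary term $-\frac12\Lambda_1\Lambda_2$ at $-\infty$. It follows that

$$
\int e^\theta\Lambda_2\,d\theta+2\pi X=\frac{7\pi^2}{60}+\frac{\nu\pi^2}4 .
$$

Eliminating $X$ gives the UV limit in (4.1), independently of the subsequence. This completes the proof of Theorem 2. ∎

## 5 Higher Minimal Models

Let $n=L-2\ge3$. Consider states of the $A_L$ model with $(1,1)$ boundaries and string content $\boldsymbol m=(2,0,\dots,0)$. These have two 1-strings $0<\beta_1<\beta_2$ in the first strip and none elsewhere. With this pattern, the $A_{L-2}$ $Y$-system [8,14] leads as in Section 3.1 to

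$$
Y_a=\tanh^2\tfrac\theta2\;\Phi_a\,\exp K*(\Lambda_{a-1}+\Lambda_{a+1}),\qquad a=1,\dots,n. \tag{5.1}
$$

Here $\Lambda_a=\log(1+Y_a)$ and $\Lambda_0=\Lambda_{n+1}=0$. The source factors are

$$
\Phi_2=\prod_{j=1}^2\frac{\cosh\beta_j-\cosh\theta}{\cosh\beta_j+\cosh\theta},\qquad\Phi_a=1\quad(a\ge3).
$$

For $n=2$ the pair $(Y_1,Y_2)$ would be our $(y_2,y_1)$. The quantum numbers are $I_1\ge I_2\ge0$, and we treat two cases.

**(i) The massive theory.** Here $\Phi_1=e^{-2mR\cosh\theta}$ and

$$
2mR\sinh\beta_j+2\arctan\sinh\beta_j+H\Lambda_2(\beta_j)=2\pi(j+I_{3-j}).
$$

**(ii) The critical lattice of even width $N$.** Now $\theta$ is measured from the real $u$ axis, $\Phi_1=\tanh^{2N}(\theta/2)$, and

$$
(4N+4)\arctan e^{-\beta_j}-H\Lambda_2(\beta_j)=\pi(5-2j+2I_j).
$$

> **Theorem 3.** For every $L\ge5$ there is a constant $C_L$ with the following property. These equations have no bounded continuous solution with all $Y_a>-1$ if $I_1>C_L(1+I_2+mR)$ in case (i), or if $I_1>C_L(1+I_2)$ in case (ii).

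On the lattice, the $(\boldsymbol m,\boldsymbol n)$ system allows all $I_1\le N/2-2$. So the classification of [14] fails at every sufficiently large width, even for states whose level is fixed as $N\to\infty$.

*Proof.* All constants depend only on $L$. Note that $Y_a\ge0$ for $a\ne2$.

The numbers $x_a=\log^+\sup Y_a$ obey $x_a\le\log2+\frac12(x_{a-1}+x_{a+1})$. The inverse Cartan matrix is positive, so the $Y_a$ and the exponentials in (5.1) are bounded by a constant $M_0$.

The function $Y_2$ extends to $\Sigma$, where it has six zeros counted with multiplicity. On the boundary,

$$
|Y_2|^2=(1+Y_1)(1+Y_3)\ge1+Y_3 .
$$

Let $0<\rho<1$. Then $|Y_2|>\rho$ on the boundary and for large $|\mathrm{Re}\,\theta|$. By Rouché's theorem $Y_2+\rho$ also has six zeros in $\Sigma$. On the boundary, $|Y_2+\rho|\ge\sqrt{1+Y_3}-1\ge cY_3$ for a constant $c>0$.

Apply the Poisson–Jensen formula to $Y_2+\rho$. On the real axis, the Blaschke factor of a zero with real part $x$ has modulus at least $|\tanh\frac12(\theta-x)|$. Letting $\rho\to1$ along a subsequence gives points $\theta_1,\dots,\theta_6\in[-\infty,\infty]$ with

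$$
\Lambda_2(\theta)\ge\sum_{i=1}^6\log|\tanh\tfrac12(\theta-\theta_i)|+2K*\log(cY_3). \tag{5.2}
$$

Put $U=\log\big(Y_3/\tanh^2\frac\theta2\big)$. This is a bounded function, and $U\ge K*\Lambda_2$ because $\Lambda_4\ge0$. Convolve (5.2) with $K$. The function $\log|\tanh|$ is integrable and $2K*K$ has integral $\frac12$, so

$$
\inf U\ge-C+\tfrac12\inf U .
$$

Thus $Y_3\ge c_1\tanh^2(\theta/2)$, and $K*\Lambda_3\ge c_2$ on the whole axis, with $c_1,c_2>0$. At the midpoint of $\beta_1$ and $\beta_2$, equation (5.1) now gives

$$
-1<Y_2\le-e^{c_2}\tanh^6\tfrac14(\beta_2-\beta_1).
$$

Hence $\beta_2-\beta_1\le d$ for a constant $d$.

Next, $|H\Lambda_2(\beta_j)|\le C$. Near $\beta_j$ this follows from $|Y_2|\le M_0|\tanh\frac12(\theta-\beta_j)|$. Elsewhere it follows from $Y_2\le M_0$ and (5.2), whose last term is now bounded below.

In case (i), combine the two quantization conditions with $\sinh\beta_2\le e^d(1+\sinh\beta_1)$. This gives $I_1\le C_L(1+I_2+mR)$. In case (ii), use $\arctan e^{-\beta_1}\le e^d\arctan e^{-\beta_2}$ to obtain $I_1\le C_L(1+I_2)$. ∎

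## 6 Discussion

We have proved that the 1-string classification underlying the excited TBA equations of [9,11] is exact for the $A_4$ model in the three $(r,1)$ sectors considered. It also shows that the joint spectrum of the transfer matrices is simple.

The contrast with $L\ge5$ has a direct explanation. Between two widely separated kinks, $Y_2$ is negative and its source factor has modulus close to $1$. For $A_4$, its only neighbour is forced to be small there by the Cartan inequality (3.6). For $L\ge5$ there is a second neighbour, which stays bounded away from zero and drives $Y_2$ below $-1$.

Theorem 3 does not contradict the fermionic character formulas. It shows that some of the states they count have a different pattern of zeros. A related breakdown is known for Bethe root strings in the XXX chain [17].

Several questions remain open here. We have not proved uniqueness for the continuum equations, which is why Theorem 2 is stated for subsequences. We have not located the 2-strings, which lie outside $\Sigma$ and do not enter the TBA equations. Other values of $\xi_L$, the sectors with $s=2$, and periodic boundaries are not covered. For $L\ge5$, it remains to find the least $I_1$ at which the pattern changes and the equations that apply beyond it.
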